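\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\dH}{\dot{H}}
\newcommand{\dE}{\dot{E}}
\newcommand{\ddj}{\dot{\Delta}_j}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tv}{\widetilde{v}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\Te}{T_\varepsilon^*}
\renewcommand{\div}{{\rm div}\,}
\def\d{\partial}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\title{Global solutions for the primitive and rotating fluids systems\\ under a single scale-invariant size condition}
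\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the primitive system in $\R^3$, with Rossby number $\ee$, Froude number $F\neq1$ and arbitrary positive viscosities, has a global strong solution as soon as $\|U_0\|_{\dH^{1/2+\delta}}\leq c\,\ee^{-\delta/2}$, where $0<\delta\leq\frac12$. There is no separate assumption on the quasi-geostrophic part of $U_0$, which may be as large as the oscillating part. In particular, $\ee\|\n U_0\|_{L^2}^4\ll1$ implies global regularity. We also estimate the oscillations and the distance to the quasi-geostrophic system. For the rotating fluids system around an arbitrary 2D flow of finite energy, we obtain the corresponding result for $0<\delta<1$. In both cases the upper bound on $\delta$ is optimal for the estimate of the oscillations.
\end{abstract}

\section{Introduction}

\subsection{Geophysical fluids}

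We consider two models of rapidly rotating fluids in the whole space. The first one, the primitive system, also includes a strong stratification. Its unknown $U_\ee=(v_\ee,\theta_\ee)$ consists of a velocity and a scalar temperature:
\begin{equation}\label{PE}\tag{$PE_\ee$}
\begin{cases}
\d_tU_\ee+v_\ee\cdot\n U_\ee-LU_\ee+\frac1\ee\cA U_\ee=\frac1\ee(-\n\Phi_\ee,0),\\
\div v_\ee=0,\qquad U_{\ee|t=0}=U_0.
\end{cases}
\end{equation}
Here $\ee,F,\nu,\nu'>0$, and
$$
L(v,\theta)=(\nu\D v,\nu'\D\theta),\qquad \cA(v,\theta)=(-v^2,v^1,F^{-1}\theta,-F^{-1}v^3).
$$
The second one is the rotating fluids system:
\begin{equation}\label{RF}\tag{$RF_\ee$}
\d_tv_\ee+v_\ee\cdot\n v_\ee-\nu\D v_\ee+\tfrac1\ee\, e_3\wedge v_\ee=-\n p_\ee,\qquad \div v_\ee=0.
\end{equation}
The question is how large the initial data can be, in terms of $\ee$, for the solution to remain regular. We write $\dE^s(I)=\mathcal C_b(I;\dH^s)\cap L^2(I;\dH^{s+1})$, $\dE_T^s=\dE^s([0,T])$ and $\nu_0=\min(\nu,\nu')$. Other notations are collected in Section \ref{notations}.

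\subsection{Primitive system: strong solutions, QG/osc decomposition and limit system}

The following facts are classical, see \cite{C2,C3}. A divergence-free $U_0\in\dH^{\frac12}$ generates a unique maximal Fujita--Kato solution, which lies in $\dE_T^{\frac12}$ for $T<\Te$. If $\Te$ is finite, this solution is not in $L^2(0,\Te;\dH^{\frac32})$. Additional $\dH^s$ regularity, $|s|<\frac32$, is propagated, and $U_\ee\in\dE^\sigma(I)$ for every $\sigma\geq\frac12$ and every compact interval $I\subset]0,\Te[$.

Let $\D_F=\d_1^2+\d_2^2+F^2\d_3^2$. The potential vorticity and the quasi-geostrophic part of $U=(v,\theta)$ are
$$
\Om(U)=\d_1v^2-\d_2v^1-F\d_3\theta,\qquad \cQ U=(-\d_2,\d_1,0,-F\d_3)\D_F^{-1}\Om(U).
$$
Let $\bP$ be the Leray projector, acting on the velocity. Then $\bP=\cQ+\cP_++\cP_-$. These three mutually orthogonal projectors have symbols that are smooth away from the origin and homogeneous of degree $0$, and
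\begin{equation}\label{spec}
\bA:=\bP\cA\bP=i\omega_F(D)(\cP_+-\cP_-),\qquad \omega_F(\xi)=\frac{\sqrt{|\xi_h|^2+F^2\xi_3^2}}{F|\xi|}.
\end{equation}
The oscillating part of $U$ is $\cP U$, where $\cP=\cP_++\cP_-$. It is divergence-free and has zero potential vorticity. The limit system is
\begin{equation}\label{QG}\tag{$QG$}
\d_t\tOm+\tv\cdot\n\tOm-\Gamma\tOm=0,\qquad \tU=(\tv,\widetilde\theta)=(-\d_2,\d_1,0,-F\d_3)\D_F^{-1}\tOm,
\end{equation}
with $\Gamma=\D\D_F^{-1}(\nu\d_1^2+\nu\d_2^2+\nu'F^2\d_3^2)$. Note that $\Om(L\cQ U)=\Gamma\Om(U)$ and $(-\Gamma f|f)_{L^2}\geq\nu_0\|\n f\|_{L^2}^2$.

\subsection{Primitive system: earlier works and statement of the results}

From now on $F\neq1$. In the works closest to ours, only the oscillating part of the data is allowed to grow like a power of $\ee^{-1}$. For $\nu=\nu'$ and $\delta\leq\frac18$, Iwabuchi, Mahalov and Takada \cite{IMT} obtain global solutions when $\|\cP U_0\|_{\dH^{1/2+\delta}}\leq c\ee^{-\delta/2}$ and $\cQ U_0$ is small in $\dH^{\frac12}$. Charve \cite{C1,C2} replaces this smallness by the convergence of $\cQ U_0$ in $H^{\frac12+\delta}$. He reaches $\delta<\frac14$ when $\nu=\nu'$, and treats $\nu\neq\nu'$ under further low-frequency assumptions.

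Our starting point is Theorem 3 of Charve's article \cite{C3}. It concerns $\nu=\nu'$, $\delta\leq\frac16$, and data such that
\begin{equation}\label{H1}\tag{$H_1$}
\|\cQ U_0-\tU_0\|_{\dH^{\frac12}\cap\dH^{\frac12+\delta}}\leq C_0\ee^{\alpha_0},\qquad \|\tU_0\|_{\dH^{\frac12}\cap\dH^{\frac12+\delta}}\leq C_0.
\end{equation}
Given $T$ below the lifespan of the limit solution, it states that $\Te>T$ if $\ee\leq\ee_T$ and $\|\cP U_0\|_{\dH^{1/2+\delta}}\leq m_T\ee^{-\delta/2}$, and it provides convergence rates. The proofs in \cite{C1,C2,C3} perturb around $\tU$. Their constants are at least exponential in a critical norm of $\tU$, so they do not apply to a quasi-geostrophic part of size $\ee^{-\gamma}$.

We show that global existence requires no assumption like \eqref{H1}, and no relation between the viscosities.

\begin{thm}\label{ThPE}
Let $F\neq1$, $\nu,\nu'>0$, $\delta\in]0,\frac12]$ and $p\in]2,\frac2{1-\delta}[$. There exist $c,C>0$, depending only on these parameters, such that the following holds for every $\ee>0$ and every divergence-free $U_0\in\dH^{\frac12}\cap\dH^{\frac12+\delta}$ with
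\begin{equation}\label{size}
m:=\ee^{\frac\delta2}\|U_0\|_{\dH^{\frac12+\delta}}\leq c.
\end{equation}
\begin{enumerate}
\item The solution is global, and $\|\cP U_\ee\|_{L^p(\R_+;L^\infty)}\leq C\ee^{\frac1p-\frac12}m$.
\item For every $M>0$ there is a constant $C_M$, independent of $\ee$, $U_0$ and $T$, with the following property. If $\tU$ solves \eqref{QG} with $\|\tU\|_{\dE_T^{1/2}}\leq M$, and if
$$
r:=\|\cQ U_0-\tU(0)\|_{\dH^{\frac12}}+m\,(1+T/\ee)^{\frac12-\frac1p}\leq C_M^{-1},
$$
then $\|\cQ U_\ee-\tU\|_{\dE_T^{1/2}}+\|\cP U_\ee\|_{L_T^2L^\infty}\leq C_Mr$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item No bound on $\|U_0\|_{\dH^{1/2}}$ is needed. For $\delta=\frac12$, the solution is global whenever $\ee\leq c^4\|\n U_0\|_{L^2}^{-4}$.
\item Under \eqref{H1} and $\|\cP U_0\|_{\dH^{1/2+\delta}}\leq C_0\ee^{-\gamma}$ with $0\leq\gamma<\frac\delta2$, Point 2 gives the rate $\ee^{\min(\alpha_0,k(\frac\delta2-\gamma))}$ for any $k<1$. Unlike \cite{C3}, we do not compare $\cP U_\ee$ with a linear solution in energy norms.
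\item Condition \eqref{size} is invariant under the scaling \eqref{scaling}. Allowing a size $\ee^{-\gamma}$ with $\gamma>\frac\delta2$ would therefore amount to global regularity for $(PE_1)$ with arbitrarily large data.
\item For $\delta>\frac12$, Point 1 is false when $p$ is close to $2$ (Section \ref{optPE}). We do not know whether global existence alone persists in that range.
\end{enumerate}
\end{rem}

The proof does not use a limit solution. As in Chemin's work \cite{Ch}, the quasi-geostrophic part is controlled by the $L^2$ norm of the potential vorticity. We use Ertel's nonlinear potential vorticity \cite{E}, together with a linear corrector in the spirit of Schochet \cite{Sch}. The difficulty then lies in the waves with almost horizontal frequency, which disperse slowly. Their mutual interactions are weak because their velocity is almost vertical. Their interaction with the quasi-geostrophic flow is critical for $\delta=\frac12$, and its estimate loses a power of a logarithm. We absorb this loss by letting the regularity index of the low frequencies increase with time. This device is borrowed from the estimates with loss for transport equations \cite{BC,BCD}.

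\subsection{Rotating fluids: earlier works and statement of the results}

Following Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, we take initial data $\bar u_0(x_h)+w_0(x)$, where $\bar u_0\in L^2(\R^2)^3$ and $w_0\in\dH^{\frac12}(\R^3)^3$ are divergence-free. Let $\bar u\in\dE^0(\R_+)$ be the solution of the 2D Navier--Stokes system with three components and datum $\bar u_0$. Then $w_\ee=v_\ee-\bar u$ solves
\begin{equation}\label{PRF}
\d_tw_\ee-\nu\D w_\ee+\tfrac1\ee\bP(e_3\wedge w_\ee)=-\bP\,\div(w_\ee\otimes w_\ee+w_\ee\otimes\bar u+\bar u\otimes w_\ee).
\end{equation}
The Fujita--Kato theorem and the blow-up criterion hold for \eqref{PRF}, and $\dH^s$ regularity is propagated for $\frac12<s<1$, see \cite{CDGG,C3}.

When $\bar u=0$, global existence for $\|w_0\|_{\dH^{1/2+\delta}}\leq c\ee^{-\delta/2}$ is proved in \cite{IT} for $\delta<\frac14$, and in \cite{KLT} for $\delta<\frac25$. For general $\bar u_0$, Theorem 10 of \cite{C3} covers $\delta\leq\frac14$ and the size $\ee^{-\gamma}$, $\gamma<\frac\delta2$. Under low-frequency assumptions it gives the rate $\ee^{\frac56k(\frac\delta2-\gamma)}$, $k<1$, in $L^2L^\infty$. The recent article \cite{C4} improves these rates, and reaches the size $m_0\ee^{-\delta/2}$ when $\bar u_0$ has extra regularity.

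\begin{thm}\label{ThRF}
Let $\nu,C_0>0$ and $\delta\in]0,1[$. There exist $c,C>0$ such that, for every $\ee>0$ and all divergence-free $\bar u_0\in L^2(\R^2)^3$ and $w_0\in\dH^{\frac12}\cap\dH^{\frac12+\delta}$ with
$$
\|\bar u_0\|_{L^2}\leq C_0,\qquad \|w_0\|_{\dH^{\frac12+\delta}}\leq c\,\ee^{-\frac\delta2},
$$
the solution is global and
$$
\|v_\ee-\bar u\|_{L^2(\R_+;L^\infty)}\leq C\ee^{\frac\delta2}\|w_0\|_{\dH^{\frac12+\delta}}.
$$
This statement is false for every $\delta\geq1$.
\end{thm}

Sections 2 and 3 contain the proofs of Theorems \ref{ThPE} and \ref{ThRF}. The linear estimates they rely on are proved in the appendix.

\section{Proof of Theorem \ref{ThPE}}

\subsection{Scaling and initial layer}

The function
\begin{equation}\label{scaling}
U(t,x)=\ee^{\frac12}U_\ee(\ee t,\ee^{\frac12}x)
\end{equation}
solves $(PE_1)$, and $\|U(0)\|_{\dH^s}=m$ with $s=\frac12+\delta$. This scaling preserves \eqref{QG} and the norms of $\dE^{\frac12}$ and $L^2L^\infty$, while $\|U_\ee\|_{L^pL^\infty}=\ee^{\frac1p-\frac12}\|U\|_{L^pL^\infty}$. So we assume $\ee=1$. We denote the lifespan by $T^*$ and set $Q=\cQ U$, $W=\cP U$, $\Om=\Om(U)$.

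For $\sigma\geq\frac12$, the energy method and \eqref{prod} give
\begin{equation}\label{serrin}
\frac d{dt}\|U\|_{\dH^\sigma}^2+\nu_0\|U\|_{\dH^{\sigma+1}}^2\leq C_\sigma\|U\|_{L^\infty}^2\|U\|_{\dH^\sigma}^2.
\end{equation}
Since $\|U\|_{L^\infty}\lesssim\|U\|_{\dH^s}+\|U\|_{\dH^{s+1}}$, we can use \eqref{serrin} with $\sigma=s$ in a continuity argument, and then with $\sigma=\frac12$. For small $m$ this yields $T^*>2$ and
\begin{equation}\label{layer}
\|U\|_{\dE_2^s}+\|U\|_{L^2(0,2;L^\infty)}\lesssim m.
\end{equation}
As $s+\frac2p>\frac32$, we also get $\|W\|_{L^p(0,2;L^\infty)}\lesssim m$. By \eqref{serrin} we can pick successive times in $]0,1[$ at which the norms in $\dH^{s+1}$, $\dH^{s+2}$, $\dH^{s+3}$ are $O(m)$, and these bounds persist up to $t=1$. Since $s\leq1$,
\begin{equation}\label{time1}
\|U(1)\|_{\dH^1}+\|U(1)\|_{\dH^3}\lesssim m.
\end{equation}

\subsection{The bootstrap norm}

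Fix $\eta\in]0,\frac1{200}]$ with $3\eta<\frac12-\frac1p$. Fix a negative integer $j_0$ with $2\cdot2^{j_0/8}\leq\alpha_*$, where $\alpha_*$ is given by Proposition \ref{disp}. Let $1\leq T<T^*$. Until the end of Section \ref{endboot}, \emph{time norms are taken on $[1,T]$}, and constants do not depend on $T$.

Write $U_j,Q_j,W_j$ for the dyadic blocks of $U,Q,W$. For $j\leq j_0$ we introduce nonincreasing weights:
$$
\rho_j(t)=2^{j(1+\eta+\varphi(t))},\qquad \varphi(t)=\int_1^t\Lambda(t')^2dt',\qquad \Lambda=\|Q\|_{\dH^2}+\|U\|_{\dH^3}.
$$
We set
\begin{gather*}
X=\sup_{j\leq j_0}\Big(\|\rho_jW_j\|_{L^\infty L^2}+2^j\|\rho_jW_j\|_{L^2L^2}+|j|^{\frac12}\|\Lambda\rho_jW_j\|_{L^2L^2}\Big),\\
N=N(T)=\|U\|_{\dE^2}+\|U\|_{\dE^3}+\|Q\|_{\dE^1}+X.
\end{gather*}
Because $U\in\dE_T^{\frac12}$, the terms in the supremum tend to $0$ as $j\to-\infty$, locally uniformly in $T$. Hence $N$ is continuous, and $N(1)\lesssim m$ by \eqref{time1}. The core of the proof is the following estimate.

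\begin{prop}\label{boot}
There exists $c_1\in]0,1]$ such that $N\leq c_1$ implies $N\lesssim m+N^{\frac54}$.
\end{prop}

We take $c_1$ so small that $\varphi\leq\eta$. Then $2^{j(1+2\eta)}\leq\rho_j\leq2^{j(1+\eta)}$.

With $\chi$ as in Section \ref{notations}, let $\chi_l=\chi(2^{-9l/8}D_3)$. We split $U_l=V_l+B_l+G_l$, where
$$
(V_l,B_l,G_l)=\begin{cases}\big(Q_l,\ \chi_lW_l,\ (1-\chi_l)W_l\big)&\mbox{if }l\leq j_0,\\ (U_l,0,0)&\mbox{if }l>j_0.\end{cases}
$$
All these fields are divergence-free. By the definition of $N$, for $l\in\Z$ and $Z\in\{U,V,B,G\}$,
\begin{gather}
\|Z_l\|_{L^\infty L^2}+2^l\|Z_l\|_{L^2L^2}\lesssim N2^{-l(1+2\eta)},\label{blocks}\\
\|V_l(t)\|_{L^2}\lesssim\min\big(N2^{-l},\Lambda(t)2^{-2l}\big),\qquad\|\Lambda\|_{L^2}\lesssim N.\label{Vl}
\end{gather}
Consequently
\begin{equation}\label{sob}
\|U\|_{\dE^\sigma}\lesssim N\quad(1+3\eta\leq\sigma\leq3),\qquad\|U\|_{L^\infty L^\infty}+\|\n U\|_{L^\infty L^3}\lesssim N.
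\end{equation}
An oscillating field satisfies $\d_1W^1+\d_2W^2=-\d_3W^3$ and $\d_1W^2-\d_2W^1=F\d_3W^4$. On the spectrum of $B_l$ we have $|\xi_h|\simeq2^l$ and $|\xi_3|\lesssim2^{9l/8}$. Therefore
\begin{equation}\label{null}
\|(B_l^1,B_l^2)\|_{L^2}+2^{-l}\|\d_3B_l\|_{L^2}\lesssim2^{\frac l8}\|B_l\|_{L^2}.
\end{equation}

\subsection{Estimates on the high frequencies and on the quasi-geostrophic part}

\begin{lem}\label{LemQ}
We have $\|U\|_{\dE^2}+\|U\|_{\dE^3}+\|Q\|_{\dE^1}\lesssim m+N^{\frac32}$.
\end{lem}

\textbf{Proof:} As $\div v=0$,
\begin{gather*}
|(v\cdot\n U|U)_{\dH^2}|\lesssim\int|\n U||\n^2U|^2dx\lesssim\|U\|_{\dH^{\frac32}}\|U\|_{\dH^{\frac52}}^2,\\
|(v\cdot\n U|U)_{\dH^3}|\lesssim\|U\|_{L^\infty}\|U\|_{\dH^3}\|U\|_{\dH^4}.
\end{gather*}
By \eqref{sob}, both time integrals are $O(N^3)$. This bounds the first two norms.

Let $\zeta={\rm curl}\,v$, $\varrho=x_3-F\theta$ and $D_t=\d_t+v\cdot\n$. The system gives
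$$
D_t(\zeta+e_3)=(\zeta+e_3)\cdot\n v+\nu\D\zeta-F^{-1}\n\theta\wedge e_3,\qquad D_t\varrho=-F\nu'\D\theta.
$$
Ertel's potential vorticity is $(\zeta+e_3)\cdot\n\varrho=1+\Om-F\zeta\cdot\n\theta$. In its material derivative the terms containing $\n v$ cancel, and $\n\theta\wedge e_3$ is orthogonal to $\n\varrho$. Thus
$$
D_t(\Om-F\zeta\cdot\n\theta)=\Gamma\Om+\Om(LW)-F\,\div(\nu\D v\wedge\n\theta+\nu'\zeta\D\theta).
$$
To remove $\Om(LW)$, define the multiplier $\ell f=\Om\big(L\,(i\omega_F(D))^{-1}(\cP_+-\cP_-)f\big)$, which is homogeneous of degree $3$. By \eqref{spec}, $\ell\bA U=\Om(LW)$, so that $\d_t\ell U=-\Om(LW)+\ell(LU-v\cdot\n U)$. With $e=\ell U-F\zeta\cdot\n\theta$ we obtain
\begin{equation}\label{ertel}
(D_t-\Gamma)(\Om+e)=S,
\end{equation}
where
$$
S=-\Gamma e+\ell\big(LU-\div(v\otimes U)\big)+\div\big(v\,\ell U-F\nu\D v\wedge\n\theta-F\nu'\zeta\D\theta\big).
$$
Using \eqref{sob}, \eqref{prod} and $\dH^1\hookrightarrow L^6$, we find
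$$
\|e\|_{L^2}\lesssim\|U\|_{\dH^3}+N\|U\|_{\dH^2},\qquad\|\n e\|_{L^2}+\|S\|_{\dH^{-1}}\lesssim\|U\|_{\dH^4}+N\|U\|_{\dH^3}.
$$
The transport term does not contribute to the $L^2$ estimate for \eqref{ertel}. Hence $\|Q\|_{\dE^1}\simeq\|\Om\|_{\dE^0}\lesssim m+\|U\|_{\dE^2}+\|U\|_{\dE^3}$. $\blacksquare$

\subsection{Estimates on the oscillating part}

In this section $j\leq j_0$ and $\la=2^j$. We begin with the waves that disperse well.

\begin{lem}\label{LemG}
We have $\|G_j\|_{L^2L^\infty}\lesssim N\la^{\frac18}$.
\end{lem}

\textbf{Proof:} Let $f=\cP_\pm G_j$ and $\mu=\la^{\frac32}$. Then
$$
(\d_t+\mu\pm i\omega_F(D))f=g:=\mu f+(1-\chi_j)\cP_\pm\ddj(LU-v\cdot\n U).
$$
By \eqref{prod} and \eqref{sob} with $\sigma=1+3\eta$, we have $\|v\cdot\n U\|_{L^2\dH^{1/2+6\eta}}\lesssim N^2$. Together with \eqref{blocks}, this gives
$$
\|f(1)\|_{L^2}+\mu^{-\frac12}\|g\|_{L^2L^2}\lesssim N\la^{-\frac54-6\eta}.
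$$
Apply Proposition \ref{stri}, using \eqref{d2} with $\alpha=\la^{\frac18}$. Then $A^2\lesssim|j|\la^{3-\frac18}$, and so $\|f\|_{L^2L^\infty}\lesssim N|j|^{\frac12}\la^{\frac3{16}-6\eta}\lesssim N\la^{\frac18}$. $\blacksquare$

\medskip
Next we isolate the transport by $v_{<j}=\sum_{l<j}v_l$:
\begin{equation}\label{eqW}
\d_tW_j+\bA W_j-\cP LU_j+v_{<j}\cdot\n W_j=-R_j,\qquad R_j=\sum_{l,l'\in\Z}R_j^{l,l'}(U_l,U_{l'}).
\end{equation}
Here, with summation over $k=1,2,3$,
$$
R_j^{l,l'}(f,g)=\begin{cases}[\cP\ddj,f^k]\d_kg&\mbox{if }l<j,\\ \cP\ddj(f^k\d_kg)&\mbox{if }l\geq j.\end{cases}
$$

\begin{lem}\label{LemR}
We can write $R_j=R_j'+R_j''$ with
$$
\|R_j'\|_{L^2L^2}\lesssim N^2,\qquad\|R_j''\|_{L^2L^1}\lesssim N^2\la^{-2-8\eta},\qquad\|\rho_jR_j''\|_{L^2L_v^1L_h^2}\lesssim N^{\frac32}|j|^{-\frac14}.
$$
\end{lem}

\textbf{Proof:} Let $l_-=\min(l,l')$ and $l_+=\max(l,l')$. By spectral localization, a pair contributes only if
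\begin{equation}\label{adm}
l_+\geq j-C\qquad\mbox{and}\qquad l_+\leq\max(j,l_-)+C.
\end{equation}
All the sums below are restricted to such pairs.

The kernel of $\cP\ddj$ is $\la^3h(\la x)$ with $h$ in the Schwartz class. Let $E,E_1,E_2$ be mixed Lebesgue spaces on $\R^3$ related by H\"older's inequality. Applying the mean value formula in the commutator, we get, for blocks $f,g$ of indices $l,l'$,
\begin{equation}\label{comm}
\|R_j^{l,l'}(f,g)\|_E\lesssim\min(1,2^{l-j})\sum_{k=1}^3\|f^k\|_{E_1}\|\d_kg\|_{E_2}\lesssim2^{l_-}\|f\|_{E_1}\|g\|_{E_2}.
\end{equation}
The second inequality follows from \eqref{adm}. If we put the factor of lower frequency in $L_v^2L_h^\infty$, Bernstein's inequality gives
\begin{equation}\label{comm2}
\|R_j^{l,l'}(f,g)\|_{L_v^1L_h^2}\lesssim2^{2l_-}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
When $(f,g)=(B_l,B_{l'})$, the middle term of \eqref{comm} and \eqref{null} improve \eqref{comm2} by a factor $2^{l_+/8}$.

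Now expand both $U_l$ and $U_{l'}$ into their three parts. We put two kinds of terms in $R_j'$.

\emph{(a) Terms with $l_-<3j$.} Here $|l_+-j|\leq C$. We place the low factor in $L^\infty L^\infty$ and the other one in $L^2L^2$. By \eqref{comm} and \eqref{blocks}, the total in $L^2L^2$ is
$$
\lesssim N^2\la^{-2-2\eta}\sum_{l_-<3j}2^{l_-(\frac32-2\eta)}\lesssim N^2.
$$

\emph{(b) Terms with $l_-\geq3j$ and at least one factor $G$.} Here $l_+\leq C$. We place that factor in $L^2L^\infty$, using Lemma \ref{LemG}, and the other one in $L^\infty L^2$. The total in $L^2L^2$ is
$$
\lesssim N^2\sum2^{\frac{l_+}8}2^{-2\eta l_-}\lesssim N^2\Big(\la^{\frac18-6\eta}+\sum_{l\leq C}2^{l(\frac18-2\eta)}\Big)\lesssim N^2.
$$

The remaining terms form $R_j''$. They all have $l_-\geq3j$, so \eqref{comm} and \eqref{blocks} give
$$
\|R_j''\|_{L^2L^1}\lesssim N^2\sum2^{-2\eta l_-}2^{-l_+(2+2\eta)}\lesssim N^2\la^{-2-8\eta}.
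$$
It remains to estimate them in $L^2L_v^1L_h^2$.

\emph{(c) Two factors $V$, or two factors $B$.} By \eqref{comm2} and \eqref{Vl}, and by the improved form of \eqref{comm2} and \eqref{blocks}, the respective totals are bounded by multiples of
$$
N^2\sum2^{l_--2l_+}\lesssim N^2\la^{-1}\qquad\mbox{and}\qquad N^2\sum2^{l_-(1-2\eta)}2^{-l_+(\frac{15}8+2\eta)}\lesssim N^2\la^{-1}.
$$
This suffices, because $\rho_j\la^{-1}\leq\la^\eta\lesssim|j|^{-\frac14}$.

\emph{(d) One factor $V_n$ and one factor $B_{n'}$, in either order.} This is the critical case. By \eqref{Vl}, and by the Cauchy--Schwarz inequality and the definition of $X$,
$$
\|V_n(t)\|_{L^2}\lesssim N^{\frac12}\Lambda(t)^{\frac12}2^{-\frac{3n}2},\qquad\|\Lambda^{\frac12}\rho_{n'}B_{n'}\|_{L^2L^2}\leq N|n'|^{-\frac14}2^{-\frac{n'}2}.
$$
By \eqref{comm2}, the weighted norm of such a term is
$$
\lesssim N^{\frac32}|n'|^{-\frac14}\,2^{2\min(n,n')-\frac{3n}2-\frac{n'}2}\,\sup_t\frac{\rho_j}{\rho_{n'}}.
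$$
Summed over the $n$ with $\max(n,n')\geq j-C$, the power of $2$ gives $O\big(\min(1,2^{\frac32(n'-j)})\big)$. The ratio $\rho_j/\rho_{n'}$ is at most $2^{j-n'}$ if $n'\geq j$, and at most $2^{(j-n')(1+2\eta)}$ otherwise. The total is therefore
$$
\lesssim N^{\frac32}\sum_{n'\leq j_0}2^{-\frac{|n'-j|}4}|n'|^{-\frac14}\lesssim N^{\frac32}|j|^{-\frac14}.\quad\blacksquare
$$

The gain $|j|^{-\frac14}$ compensates for the loss in the next estimate.

\begin{lem}\label{LemB}
We have $\|\rho_jB_j\|_{L^2L_v^\infty L_h^2}\lesssim N|j|^{\frac14}$.
\end{lem}

\textbf{Proof:} Apply $\Pi=\cP_\pm\chi_j\widetilde\D_j$ to \eqref{eqW}. The kernels of $\Pi$, $\n_h\Pi$ and $\d_3\Pi$ have $L^1$ norms $O(1)$, $O(\la)$ and $O(\la^{9/8})$. With $f=\cP_\pm B_j$ and $\mu=|j|\la^2$,
$$
(\d_t+\mu\pm i\omega_F(D))f=\mu f+\Pi LU_j-\Pi R_j'-\Pi R_j''-\Pi(v_{<j}\cdot\n W_j).
$$
We estimate the right-hand side multiplied by $\rho_j$. Since $\rho_j\leq\la$, the first three terms are $O(N|j|\la)$ in $L^2L^2$. The fourth is $O(N)$ in $L^2L_v^1L_h^2$. In the last one we split $v_{<j}$ into four parts.
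\begin{itemize}
\item The blocks $l<3j$ have a sum which is $O(N\la)$ in $L^\infty L^\infty$, by \eqref{blocks}. As $\|\rho_j\n W_j\|_{L^2L^2}\lesssim N$, they contribute $O(N^2\la)$ in $L^2L^2$.
\item The $G_l$ with $3j\leq l<j$ have a sum which is $O(N)$ in $L^2L^\infty$. As $\|\rho_j\n W_j\|_{L^\infty L^2}\lesssim N\la$, they contribute $O(N^2\la)$ in $L^2L^2$.
\item For the $B_l$ with $3j\leq l<j$, write the term as $\sum_k\d_k\Pi(B_l^kW_j)$. We gain a factor $\la^{\frac18}$, from \eqref{null} if $k=1,2$ and from $\d_3\Pi$ if $k=3$. The contribution in $L^2L_v^1L_h^2$ is
$$
\lesssim\la^{\frac98}\|\rho_jW_j\|_{L^2L^2}\sum_{3j\leq l<j}2^l\|B_l\|_{L^\infty L^2}\lesssim N^2\la^{\frac18-6\eta}\leq N^2.
$$
\item Finally, $\sum_{3j\leq l<j}\|Q_l(t)\|_{L_v^2L_h^\infty}\lesssim|j|^{\frac12}\|Q(t)\|_{\dH^1}$. These blocks contribute $O(N^2|j|^{\frac12})$ in $L^2L_v^1L_h^2$.
\end{itemize}
So the right-hand side is $g_1+g_2$, with $\|\rho_jg_1\|_{L^2L^2}\lesssim N|j|\la$ and $\|\rho_jg_2\|_{L^2L_v^1L_h^2}\lesssim N|j|^{\frac12}$. Apply Proposition \ref{stri} with \eqref{d3}, for which $A^2\lesssim\la\mu^{-\frac12}=|j|^{-\frac12}$. We get
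$$
\|\rho_jf\|_{L^2L_v^\infty L_h^2}\lesssim|j|^{-\frac14}\big(N+N|j|^{\frac12}\big)+N\lesssim N|j|^{\frac14}.\quad\blacksquare
$$

\subsection{End of the bootstrap argument}\label{endboot}

\textbf{Proof of Proposition \ref{boot}:} Take the inner product of \eqref{eqW} with $\rho_j^2W_j$. The terms $\bA W_j$ and $v_{<j}\cdot\n W_j$ drop out, and $\rho_j'=-(\ln2)|j|\Lambda^2\rho_j$. We treat $(LQ_j|W_j)$ by Young's inequality and use $\rho_j\leq\la$. This gives, for some $c'>0$,
$$
\frac d{dt}\|\rho_jW_j\|_{L^2}^2+c'\big(\la^2+|j|\Lambda^2\big)\|\rho_jW_j\|_{L^2}^2\leq C\la^4\|Q_j\|_{L^2}^2+2\rho_j^2|(R_j|W_j)|.
$$
By Lemmas \ref{LemG}, \ref{LemR} and \ref{LemB},
\begin{align*}
\int_1^T\rho_j^2|(R_j|W_j)|dt&\leq\la\|R_j'\|_{L^2L^2}\|\rho_jW_j\|_{L^2L^2}+\la^2\|R_j''\|_{L^2L^1}\|G_j\|_{L^2L^\infty}\\
&\qquad+\|\rho_jR_j''\|_{L^2L_v^1L_h^2}\|\rho_jB_j\|_{L^2L_v^\infty L_h^2}\\
&\lesssim N^3+N^3\la^{\frac18-8\eta}+N^{\frac52}\lesssim N^{\frac52}.
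\end{align*}
Thus $X^2\lesssim m^2+\|Q\|_{\dE^1}^2+N^{\frac52}$, and we conclude with Lemma \ref{LemQ}. $\blacksquare$

\medskip
\textbf{Proof of Point 1:} For small $m$, Proposition \ref{boot} and the continuity of $N$ give $N(T)\lesssim m$ for all $T<T^*$. By \eqref{sob}, $U$ is bounded on $[1,T^*[\times\R^3$. Then \eqref{serrin} with $\sigma=\frac12$ and the blow-up criterion give $T^*=\infty$.

For $j\leq j_0$, Lemmas \ref{LemG} and \ref{LemB}, \eqref{blocks} and Bernstein's inequality give, on $[1,\infty[$,
$$
\|W_j\|_{L^2L^\infty}\lesssim m2^{-3\eta j},\qquad\|W_j\|_{L^\infty L^\infty}\lesssim m2^{j(\frac12-3\eta)}.
$$
Hence $\|W_j\|_{L^pL^\infty}\lesssim m2^{j(\frac12-\frac1p-3\eta)}$, which is summable by the choice of $\eta$. For $j>j_0$, the $\dE^2$ bound gives $\|W_j\|_{L^pL^\infty}\lesssim m2^{-j/2}$. Adding the initial layer, we obtain $\|W\|_{L^p(\R_+;L^\infty)}\lesssim m$. $\blacksquare$

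\subsection{Proof of Point 2}

We keep $\ee=1$, so $T$ stands for $T/\ee$. By Point 1, $m+\|W\|_{L_T^2L^\infty}\lesssim r$.

On $[1,\infty[$, the terms of \eqref{ertel} also satisfy $\|e\|_{\dE^{-1/2}}+\|S\|_{L^2\dH^{-3/2}}\lesssim m$. This follows from \eqref{sob}, the embedding $L^{\frac32}\hookrightarrow\dH^{-\frac12}$, and the bounds
\begin{gather*}
\big\||\n U|^2\big\|_{L^{\frac32}}\lesssim\|U\|_{\dH^{\frac32}}^2,\qquad\big\||\n U||\n^2U|\big\|_{L^{\frac32}}\lesssim\|U\|_{\dH^{\frac32}}\|U\|_{\dH^{\frac52}},\\
\|v\otimes U\|_{\dH^{\frac52}}\lesssim\|U\|_{L^\infty}\|U\|_{\dH^{\frac52}},\qquad\|v\,\ell U\|_{\dH^{-\frac12}}\lesssim\|U\|_{\dH^{\frac54}}\|U\|_{\dH^{\frac{11}4}}.
\end{gather*}
On $[0,2]$ we use instead
$$
(D_t-\Gamma)\Om=S_0:=\Om(LW)+\div(v\Om)-\Om(v\cdot\n U).
$$
Here $\|S_0\|_{\dH^{-3/2}}\lesssim\|U\|_{\dH^{3/2}}+\|U\|_{\dH^1}^2$, which is $O(m)$ in $L^2(0,2)$ by \eqref{layer}.

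Let $\vartheta(t)$ be smooth, equal to $0$ for $t\leq1$ and to $1$ for $t\geq2$. Set $d=\Om+\vartheta e-\tOm$ and $\cK=(-\d_2,\d_1,0)\D_F^{-1}$, and let $v_W$ be the velocity of $W$. Then
$$
(\d_t-\Gamma)d=(1-\vartheta)S_0+\vartheta S+\vartheta'e-\div\Big(d\,\cK\tOm+(d+\tOm)\big(v_W+\cK(d-\vartheta e)\big)\Big).
$$
The $\dE^{-\frac12}$ energy estimate allows forces in $L^1\dH^{-\frac12}+L^{\frac43}\dH^{-1}+L^2\dH^{-\frac32}$. Moreover $\dE^{-\frac12}\hookrightarrow L^4L^2$, and
$$
\|fv_W\|_{L^{4/3}L^2}\leq\|f\|_{L^4L^2}\|W\|_{L^2L^\infty},\qquad\|f\,\cK g\|_{L^2\dH^{-1/2}}\lesssim\|f\|_{L^4L^2}\|g\|_{L^4L^2}.
$$
For $I=[t_0,t_1]\subset[0,T]$, put $y=\|d\|_{\dE^{-1/2}(I)}$ and $h=\|\tOm\|_{L^4(I;L^2)}$. We have shown that
$$
y\lesssim\|d(t_0)\|_{\dH^{-\frac12}}+r+(r+y)(y+h).
$$
Split $[0,T]$ into intervals on which $h$ is small. Their number is bounded in terms of $M$. If $r$ is small, a continuity argument on each of them gives $\|d\|_{\dE_T^{-1/2}}\leq C_Mr$. Since $\|\vartheta e\|_{\dE^{-1/2}}\lesssim m$, Point 2 follows. $\blacksquare$

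\subsection{On the optimality of the condition $\delta\leq\frac12$}\label{optPE}

We return to the original variables. Let $U_\ee$ be a strong solution with $U_0\in L^2$, so that $\|U_\ee(t)\|_{L^2}\leq\|U_0\|_{L^2}$. For $\sigma\in\R$ and any complex divergence-free Schwartz field $\Psi$, the equation gives
\begin{equation}\label{pair}
\Big|\frac d{dt}\Big(e^{\frac{i\sigma t}\ee}(U_\ee|\Psi)\Big)\Big|\lesssim\|U_0\|_{L^2}\Big(\|U_0\|_{L^2}\|\n\Psi\|_{L^\infty}+\|\D\Psi\|_{L^2}+\frac1\ee\|(\bA-i\sigma)\Psi\|_{L^2}\Big).
\end{equation}
Take a real $g\neq0$ with $\widehat g\in\mathcal C_c^\infty(\{\xi_h\neq0\})$, and set
$$
U_0=\cP\big(0,0,0,g(x_h,\sqrt\ee\,x_3)\big),\qquad\Psi=\cP_+U_0,\qquad\sigma=F^{-1}.
$$
As a function of $(x_h,\sqrt\ee\,x_3)$, $\Psi$ converges in the Schwartz class to a nonzero limit. Hence $(U_0|\Psi)=\|\Psi\|_{L^2}^2\simeq\ee^{-\frac12}$ and $\|\Psi\|_{L^1}\lesssim\ee^{-\frac12}$. Also $\|U_0\|_{H^k}\lesssim\ee^{-\frac14}$ for every $k$, and $|\omega_F-\sigma|\lesssim\ee$ on the spectrum of $\Psi$.

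The right-hand side of \eqref{pair} is thus $O(\ee^{-\frac12})$. Since $(U_\ee|\Psi)=(\cP U_\ee|\Psi)$, there are $t_0,c_0>0$, independent of small $\ee$, such that
$$
\|\cP U_\ee(t)\|_{L^\infty}\geq c_0\qquad\mbox{for }t<\min(t_0,\Te).
$$
If $\delta>\frac12$, these data have $m\lesssim\ee^{\frac\delta2-\frac14}\to0$. They contradict Point 1 as soon as $\frac12-\frac1p<\frac\delta2-\frac14$.

\section{Proof of Theorem \ref{ThRF}}

\subsection{Auxiliary spaces}

The scaling \eqref{scaling} preserves $\|\bar u_0\|_{L^2(\R^2)}$, so we assume $\ee=1$. Constants may depend on $\nu,\delta,C_0$. Let $\cL=\d_t-\nu\D+\bP(e_3\wedge\cdot)$. On divergence-free fields,
$$
\bP(e_3\wedge\cdot)=i\omega_R(D)(\Pi_+-\Pi_-),\qquad\omega_R(\xi)=\frac{\xi_3}{|\xi|},\qquad\Pi_\pm=\tfrac12\big(\bP\mp|D|^{-1}{\rm curl}\big).
$$
The product law \eqref{prod23} only reaches isotropic regularities below $1$. On the other hand, multiplication by $\bar u$ preserves the vertical frequency. This suggests anisotropic norms.

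For $n=(\la,\kappa)\in2^\Z\times2^\Z$ with $\kappa\leq\la$, let $P_n$ be the Fourier projection on $\{\la\leq|\xi|<2\la,\ \kappa\leq|\xi_3|<2\kappa\}$. Let $\tau=\la^3/\kappa$, which is the ratio of the damping rate to the wave frequency. Fix $\beta$ with $0<2\beta<\min(\delta,1-\delta)$, and set
$$
\phi(\tau)=\min(\tau^\beta,\tau^{\frac12-\beta}),\qquad a_n=a(\la,\kappa)=\kappa^{\frac12}\phi(\tau)=\min\big(\la^{3\beta}\kappa^{\frac12-\beta},\la^{\frac32-3\beta}\kappa^\beta\big).
$$
With time norms taken on $I=[t_0,t_1]$, define $[w]_n=\|P_nw(t_0)\|_{L^2}+\la^{-1}\|P_n\cL w\|_{L^2L^2}$ and
$$
\|f\|_{\mathcal X}=\sum_na_n\|P_nf\|_{L^2},\qquad\|w\|_{\mathcal Y}=\sum_na_n[w]_n,\qquad\|g\|_{\mathcal Z}=\sum_na_n\|P_ng\|_{L^2L^2}.
$$
Summing geometric series, we get, for $2\beta<\sigma<1-2\beta$,
\begin{equation}\label{emb}
\|f\|_{\mathcal X}\lesssim\|f\|_{\dH^{\frac12+\sigma}},\qquad\|g\|_{\mathcal Z}\lesssim\|g\|_{L^2\dH^{\frac12+\sigma}}.
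\end{equation}
Likewise, if the spectrum of $g$ lies in $\{|\xi|\lesssim\la,\ |\xi_3|\lesssim\kappa\}$, then
\begin{equation}\label{out}
\|g\|_{\mathcal Z}\lesssim a(\la,\kappa)\|g\|_{L^2L^2}.
\end{equation}

Let $w$ be divergence-free and $w_n=P_nw$. The energy estimate gives $\|w_n\|_{L^\infty L^2}+\la\|w_n\|_{L^2L^2}\lesssim[w]_n$. Hence $f=\Pi_\pm w_n$ satisfies
\begin{equation}\label{damped}
\|f(t_0)\|_{L^2}+\la^{-1}\|(\d_t+\la^2\pm i\omega_R(D))f\|_{L^2L^2}\lesssim[w]_n.
\end{equation}
We apply Proposition \ref{stri} with $\mu=\la^2$ and $\psi=\psi_0(\xi/\la)\chi(\xi_3/2\kappa)$. By \eqref{d1} and the size of the support of $\psi$, we have $K(t)\lesssim\min(\la^2\kappa,\la^3/|t|)$. So $A^2\lesssim\kappa\tau^{2b}$ for each fixed $b\in[0,\frac12[$. Taking $b=\beta$ and $b=\frac12-\beta$, we obtain
\begin{equation}\label{L2Linf}
\|w_n\|_{L^2L^\infty}\lesssim a_n[w]_n,\qquad\mbox{and so}\qquad\|w\|_{L^2L^\infty}+\|w\|_{L^\infty\mathcal X}\lesssim\|w\|_{\mathcal Y}.
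\end{equation}

\subsection{Estimates on the products}

\begin{lem}\label{Lemprod}
Let $h=\|\bar u\|_{L^4(I;\dH^{1/2})}+\|\bar u\|_{L^2(I;\dH^1)}$ and assume $h\leq1$. Then
$$
\|w\otimes w\|_{\mathcal Z}\lesssim\|w\|_{\mathcal Y}^2,\qquad\|\bar u\otimes w\|_{\mathcal Z}\lesssim h^{4\beta}\|w\|_{\mathcal Y}.
$$
\end{lem}

\textbf{Proof:} By \eqref{damped} and the pointwise form of \eqref{duh}, $|w_n(t,x)|^2$ is bounded by a superposition of squared moduli of free waves. The squared $L^2$ norms of these waves add up to $O([w]_n^2)$. Therefore Proposition \ref{bil} applies to $w_n$ and $w_{n'}$, with $[w]_n$ and $[w]_{n'}$ in place of the $L^2$ norms of the data.

For the first estimate it suffices to prove $\|w_n\otimes w_{n'}\|_{\mathcal Z}\lesssim a_na_{n'}[w]_n[w]_{n'}$, where $n'=(\la',\kappa')$. By symmetry we assume $\kappa'\leq\kappa$. Let $K_0$ be as in Proposition \ref{bil}. If $\la'<K_0\la$, we use \eqref{out} with the weight $a_n$, put $w_n$ in $L^\infty L^2$, and apply \eqref{L2Linf} to $w_{n'}$.

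If $\la'\geq K_0\la$, Bernstein's inequality gives
$$
\|w_n\|_{L^\infty L_v^2L_h^\infty}\|w_{n'}\|_{L^2L_v^\infty L_h^2}\lesssim(\kappa')^{\frac12}[w]_n[w]_{n'}.
$$
Combining this with \eqref{b2}, we get
$$
\|w_n\otimes w_{n'}\|_{L^2L^2}\lesssim(\kappa')^{\frac12}\min(1,\tau^{\frac12})[w]_n[w]_{n'}\leq(\kappa')^{\frac12}\phi(\tau)[w]_n[w]_{n'}.
$$
The weight in \eqref{out} is now $a(\la',\kappa)\leq\kappa^{\frac12}\phi\big((\la')^3/\kappa'\big)$, and the claim follows.

For the second estimate, let $\bar u_{<\la}$ and $\bar u_{\la'}$ be the parts of $\bar u$ with $|\xi_h|<\la$ and $\la'\leq|\xi_h|<2\la'$. First,
$$
\|\bar u_{<\la}\otimes w_n\|_{\mathcal Z}\lesssim a_n\|\bar u_{<\la}\|_{L^4L^\infty}\|w_n\|_{L^4L^2}\lesssim h\,a_n[w]_n.
$$
Next let $\la'=R\la$ with $R\geq1$ dyadic. The 2D energy equality and the equation bound $\bar u$ in $L^2\dH^1$ and $\d_t\bar u$ in $L^2\dH^{-1}$. Hence
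$$
\int_{\R^2}\sup_{t\geq0}|\bar u_{\la'}|^2dx_h\leq\|\bar u_0\|_{L^2}^2+2\int_0^\infty\|\bar u_{\la'}\|_{L^2}\|\d_t\bar u_{\la'}\|_{L^2}dt\lesssim1.
$$
We can pair this bound with \eqref{b1}. Alternatively, we can put $\bar u_{\la'}$ in $L^2L_h^2$ and $w_n$ in $L^\infty L_v^2L_h^\infty$. Thus
$$
\|\bar u_{\la'}\otimes w_n\|_{L^2L^2}\lesssim\min\Big(\tau^{\frac12},\frac hR\Big)[w]_n\leq\min(1,\tau^{\frac12-2\beta})\Big(\frac hR\Big)^{4\beta}[w]_n.
$$
As $a(\la',\kappa)\leq\kappa^{\frac12}R^{3\beta}\tau^\beta$, \eqref{out} gives $\|\bar u_{\la'}\otimes w_n\|_{\mathcal Z}\lesssim h^{4\beta}R^{-\beta}a_n[w]_n$. We conclude by summing over $R$ and $n$. $\blacksquare$

\subsection{End of the bootstrap argument}

Let $w$ be the maximal solution of \eqref{PRF}, with lifespan $T^*$. Choose $s$ with $\frac12+2\beta<s<\min(\frac12+\delta,1)$. Then $w\in\dE_T^{\frac12}\cap\dE_T^s$ for $T<T^*$. By \eqref{prod} and \eqref{prod23},
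\begin{equation}\label{prodw}
\|w\otimes w\|_{\dH^s}\lesssim\|w\|_{L^\infty}\|w\|_{\dH^s},\qquad\|\bar u\otimes w\|_{\dH^s}\lesssim\|\bar u\|_{\dH^{\frac{1+s}2}}\|w\|_{\dH^{\frac{1+s}2}}.
\end{equation}
By interpolation, both right-hand sides are in $L^2(0,T)$. By \eqref{emb} and dominated convergence, $\|w\|_{\mathcal Y}$ is therefore finite and continuous in $t_1<T^*$. Lemma \ref{Lemprod} gives
$$
\|w\|_{\mathcal Y}\leq\|w(t_0)\|_{\mathcal X}+C\|w\|_{\mathcal Y}^2+Ch^{4\beta}\|w\|_{\mathcal Y}.
$$
Split $\R_+$ into intervals on which $h\leq1$ and $Ch^{4\beta}\leq\frac12$. Their number is bounded in terms of $\nu,\delta,C_0$. If $\|w_0\|_{\dH^{1/2+\delta}}$ is small, a continuity argument on each interval, with \eqref{emb} and \eqref{L2Linf}, yields
$$
\|w\|_{L^2(0,T^*;L^\infty)}\lesssim\|w_0\|_{\mathcal X}\lesssim\|w_0\|_{\dH^{\frac12+\delta}}.
$$
Finally, \eqref{prodw} also holds for $s=\frac12$, and gives
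$$
\frac d{dt}\|w\|_{\dH^{\frac12}}^2+\nu\|w\|_{\dH^{\frac32}}^2\lesssim\Big(\|w\|_{L^\infty}^2+\|\bar u\|_{\dH^{\frac34}}^{\frac83}\Big)\|w\|_{\dH^{\frac12}}^2.
$$
The factor in parentheses is integrable, so $T^*=\infty$.

\subsection{On the optimality of the condition $\delta<1$}

Let $\bar u_0=0$. For $\delta>1$ we use \eqref{pair} with $\bA$ replaced by $\bP(e_3\wedge\cdot)$, with $\sigma=0$, and with
$$
w_0=\Psi=(-\d_2g,\d_1g,0)(x_h,\ee x_3).
$$
Here $|\omega_R|\lesssim\ee$ on the spectrum, $\|w_0\|_{H^k}\lesssim\ee^{-\frac12}$, and $\|\Psi\|_{L^2}^2\simeq\|\Psi\|_{L^1}\simeq\ee^{-1}$. As before, $\|v_\ee(t)\|_{L^\infty}\geq c_0$ for $t<\min(t_0,\Te)$, although $\ee^{\delta/2}\|w_0\|_{\dH^{1/2+\delta}}\to0$.

For $\delta=1$, take $\ee=1$ and a real divergence-free Schwartz field $f$ with spectrum in $\{1\leq|\xi|\leq2\}$ and $f(0)\neq0$. The field $f_J=\sum_{j=1}^Jf(2^{-j}\cdot)$ satisfies $\|f_J\|_{\dH^{3/2}}\lesssim\sqrt J$. The solution of $\cL z=0$ with $z(0)=f_J$ satisfies $|z(t,0)-Jf(0)|\lesssim t\|\widehat{f_J}\|_{L^1}\lesssim tJ$. Hence $\|z\|_{L^2L^\infty}\gtrsim J$. If $w^\alpha$ is the nonlinear solution with datum $\alpha f_J$, then $w^\alpha/\alpha\to z$ in $\dE^{\frac12}$ as $\alpha\to0$. The estimate of the theorem would give $J\lesssim\sqrt J$ for all $J$, which is absurd. $\blacksquare$

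\section{Appendix}

\subsection{Notations, Sobolev spaces and Littlewood--Paley decomposition}\label{notations}

We write $x=(x_h,x_3)$ and $L_v^aL_h^b=L^a(\R_{x_3};L^b(\R_{x_h}^2))$. In space-time norms the time exponent comes first. The homogeneous dyadic blocks $\ddj$ are those of \cite{BCD}, with spectrum in $\{\frac34\leq2^{-j}|\xi|\leq\frac83\}$. The smooth cut-off $\widetilde\D_j$ has spectrum in $\{\frac12\leq2^{-j}|\xi|\leq3\}$ and satisfies $\widetilde\D_j\ddj=\ddj$.

We fix two smooth even functions with values in $[0,1]$. The function $\chi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The function $\psi_0$ equals $1$ on $\{\frac12\leq|\xi|\leq3\}$ and is supported in $\{\frac14\leq|\xi|\leq4\}$.

If the spectrum of $f$ lies in $\{|\xi_h|\lesssim\la,\ |\xi_3|\lesssim\kappa\}$, Bernstein's inequalities give $\|f\|_{L_v^aL_h^\infty}\lesssim\la\|f\|_{L_v^aL_h^2}$ and $\|f\|_{L_v^\infty L_h^2}\lesssim\kappa^{\frac12}\|f\|_{L^2}$. We also use the following product laws \cite{BCD}, for $\sigma>0$ and $s,t<\frac32$ with $s+t>0$:
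\begin{equation}\label{prod}
\|f\otimes f\|_{\dH^\sigma}\lesssim\|f\|_{L^\infty}\|f\|_{\dH^\sigma},\qquad\|fg\|_{\dH^{s+t-\frac32}}\lesssim\|f\|_{\dH^s}\|g\|_{\dH^t}.
\end{equation}
For $s,t<1$ with $s+t>0$, we have (see \cite{CDGG} and \cite[Proposition 1]{C3})
\begin{equation}\label{prod23}
\|\bar fg\|_{\dH^{s+t-1}(\R^3)}\lesssim\|\bar f\|_{\dH^s(\R^2)}\|g\|_{\dH^t(\R^3)}.
\end{equation}

\subsection{Dispersion and Strichartz estimates}

Estimate \eqref{d1} below is due to Koh, Lee and Takada \cite{KLT}.

\begin{prop}\label{disp}
There exists $\alpha_*=\alpha_*(F)\in]0,\frac1{16}]$ such that, for $\la>0$, $t\neq0$ and $0<\alpha\leq\alpha_*$,
\begin{align}
\|e^{it\omega_R(D)}\psi_0(D/\la)\|_{L^1\to L^\infty}&\lesssim\la^3(1+|t|)^{-1},\label{d1}\\
\|e^{it\omega_F(D)}\psi_0(D/\la)\mathbf 1_{|D_3|\geq\alpha\la}\|_{L^1\to L^\infty}&\lesssim\alpha^{-1}\la^3(1+|t|)^{-1},\label{d2}\\
\big\|e^{it\omega_F(D)}\psi_0(D/\la)\chi\big(\tfrac{D_3}{\alpha_*\la}\big)\big\|_{L_v^1L_h^2\to L_v^\infty L_h^2}&\lesssim\la|t|^{-\frac12}.\label{d3}
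\end{align}
\end{prop}

\textbf{Proof:} By homogeneity we take $\la=1$. We use Littman's theorem \cite{L}, see also \cite[Chapter VIII]{St}. It states that if the Hessian of a smooth real function $\omega$ has rank at least $k$ on the support of $\psi\in\mathcal C_c^\infty(\R^d)$, then
$$
\sup_x\Big|\int e^{ix\cdot\xi+it\omega(\xi)}\psi(\xi)d\xi\Big|\lesssim(1+|t|)^{-\frac k2}.
$$
The bound is uniform over compact smooth families.

Both phases have the form $\Theta(\vartheta)$, where $\vartheta$ is the angle between $\xi$ and $e_3$. In a meridian plane their Hessian has determinant $-\Theta'(\vartheta)^2|\xi|^{-4}$. On the vertical axis their horizontal Hessian is $\Theta''|\xi|^{-2}I_2$, and $\Theta''\neq0$ there. So the rank is at least $2$ everywhere for $\omega_R$, and on $\{\xi_3\neq0\}$ for $\omega_F$. This proves \eqref{d1}. It also handles the part of \eqref{d2} with amplitude $\psi_0(\xi)(1-\chi(\xi_3/\alpha_*))$.

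Near $\{\xi_3=0\}$ we write
$$
\omega_F=\frac1F+\xi_3^2\,\widetilde\omega,\qquad\widetilde\omega(\xi)=\frac{1-F^{-2}}{|\xi|^2(\omega_F+F^{-1})},\qquad\widetilde\omega(\xi_h,0)=\frac{F-F^{-1}}{2|\xi_h|^2}.
$$
For small $\alpha_*$, the matrix $\n_h^2\widetilde\omega$ is invertible and $\d_3^2\omega_F\neq0$ on ${\rm supp}\,\psi_0\cap\{|\xi_3|\leq2\alpha_*\}$. For fixed $\xi_3$, the integral in $\xi_h$ is thus $O((1+|t|\xi_3^2)^{-1})$. Integrating over $\alpha\leq|\xi_3|\leq2\alpha_*$ completes the proof of \eqref{d2}. For fixed $\xi_h$, the integral in $\xi_3$ defining the kernel in \eqref{d3} is $O(|t|^{-\frac12})$. Plancherel's theorem in $x_h$ and Minkowski's inequality then give \eqref{d3}. $\blacksquare$

\medskip
The next result is a form of the usual $TT^*$ argument with a free damping rate and a weight.

\begin{prop}\label{stri}
Let $(E,E')$ be $(L^1,L^\infty)$ or $(L_v^1L_h^2,L_v^\infty L_h^2)$. Let $\omega$ be a bounded real symbol, and let $\psi\geq0$ be bounded and compactly supported. Assume that $\|e^{it\omega(D)}\psi(D)\|_{E\to E'}\leq K(t)$ with $K$ even. For $\mu>0$, put $A^2=\int_\R K(t)e^{-\mu|t|/2}dt$.

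Suppose that $(\d_t+\mu+i\omega(D))f=g_1+g_2$ on $[t_0,t_1]$, and that $\psi=1$ on the spectra of $f,g_1,g_2$. Then, for every positive nonincreasing function $\rho(t)$,
$$
\|\rho f\|_{L^2E'}\lesssim A\Big(\rho(t_0)\|f(t_0)\|_{L^2}+\mu^{-\frac12}\|\rho g_1\|_{L^2L^2}\Big)+A^2\|\rho g_2\|_{L^2E}.
$$
\end{prop}

\textbf{Proof:} We take norms inside the Duhamel integrals and use $\rho(t)\leq\rho(t')$ for $t'\leq t$. So it suffices to give the argument for $\rho=1$. The contribution of $g_2$ is bounded by Young's inequality in time.

When $g_2=0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{duh}
|f(t)|^2\leq2e^{-\mu(t-t_0)}\big|e^{-i(t-t_0)\omega(D)}f(t_0)\big|^2+\frac2\mu\int_{t_0}^te^{-\mu(t-t')}\big|e^{-i(t-t')\omega(D)}g_1(t')\big|^2dt'.
\end{equation}
Here $|\cdot|$ can be either the modulus at a point $x$ or the norm of $E'$. Consider $\mathcal Th=e^{-\mu t/2}e^{-it\omega(D)}\psi^{\frac12}(D)h$ for $t\geq0$. The kernel of $\mathcal T\mathcal T^*$ has norm at most $e^{-\mu|t-t'|/2}K(t-t')$ from $E$ to $E'$. Thus $\|\mathcal Th\|_{L^2(\R_+;E')}\leq A\|h\|_{L^2}$, and it remains to integrate \eqref{duh} in $t$. $\blacksquare$

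\subsection{Smoothing and bilinear estimates for the rotating fluids}

The proof below follows the classical Plancherel arguments for local smoothing \cite{KPV} and for bilinear $L^2$ estimates (see for example \cite{T}).

\begin{prop}\label{bil}
Let $f=P_nf$ and $f'=P_{n'}f'$, with $n=(\la,\kappa)$, $n'=(\la',\kappa')$ and $\tau=\la^3/\kappa$. Then
\begin{equation}\label{b1}
\sup_{x_h}\|e^{\pm it\omega_R(D)}f\|_{L^2(\R_t\times\R_{x_3})}\lesssim\tau^{\frac12}\|f\|_{L^2}.
\end{equation}
Moreover there is an absolute constant $K_0$ such that, if $\la'\geq K_0\la$ and $\kappa'\leq\kappa$, then for all choices of signs
\begin{equation}\label{b2}
\big\|e^{\pm it\omega_R(D)}f\;e^{\pm it\omega_R(D)}f'\big\|_{L^2(\R\times\R^3)}\lesssim(\kappa'\tau)^{\frac12}\|f\|_{L^2}\|f'\|_{L^2}.
\end{equation}
\end{prop}

\textbf{Proof:} Fix $\xi_3$ with $\kappa\leq|\xi_3|<2\kappa$. Let $b(\xi_h)$ satisfy $\la|\n b|+\la^2|\n^2b|\leq c_2\kappa/\la$ on $\{|\xi_h|\leq2\la\}$, where $c_2$ is small. We claim that for every interval $J$,
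\begin{equation}\label{level}
\big|\{\xi_h:\ \la\leq|\xi|<2\la,\ \omega_R(\xi)+b(\xi_h)\in J\}\big|\lesssim\tau|J|.
\end{equation}
Put $\xi=\la(y,z)$ and divide the phase by $z$. It becomes a small $\mathcal C^2$ perturbation $H$ of $(|y|^2+z^2)^{-1/2}$, up to a constant. We must show that on $\{1\leq|y|^2+z^2<4\}$ the preimage under $H$ of an interval $J'$ has area $O(|J'|)$.

Where $|y|\geq\frac14$, the radial derivative of $H$ is below a negative constant, and polar coordinates give the bound. If the region meets $\{|y|\leq\frac14\}$, then $z^2\geq\frac{15}{16}$, and $\n^2H\leq-c_3I_2$ on this whole disc. Take polar coordinates centred at the maximum point of $H$ on the disc. Then $\d_rH\leq-c_3r$, so $\int\mathbf 1_{H\in J'}\,r\,dr\leq|J'|/c_3$ on each ray. This proves \eqref{level}.

Next, suppose that a phase $\Phi$ maps the Lebesgue measure on a set $\Sigma$ to a measure with density at most $M$. Duality and Plancherel's theorem then give
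$$
\Big\|\int_\Sigma e^{it\Phi}g\Big\|_{L_t^2}\lesssim M^{\frac12}\|g\|_{L^2(\Sigma)}.
$$
For \eqref{b1}, we use Plancherel's theorem in $x_3$ and apply this for each $\xi_3$, with $b=0$ in \eqref{level}.

For \eqref{b2}, fix the output frequency $\xi'$. Up to a sign, the phase is $\omega_R(\xi)\pm\omega_R(\xi'-\xi)$, and $\xi_3$ ranges over a set of measure at most $2\kappa'$. The horizontal derivatives of order $k$ of $\omega_R(\xi'-\xi)$ are $O(\kappa'(\la')^{-1-k})$. So \eqref{level} applies when $K_0$ is large, and we can take $M\lesssim\kappa'\tau$ and $g(\xi)=\widehat f(\xi)\widehat{f'}(\xi'-\xi)$. Taking the $L^2$ norm in $\xi'$ ends the proof. $\blacksquare$

\end{document}
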